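\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[Hyperplane games for bounded geodesics]{Hyperplane games for bounded geodesics in families of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Diophantine foliations form a hyperplane absolute winning set. So do the bounded quadratic differentials in any stratum or on any Riemann surface, and the bounded interval exchanges. This strengthens theorems of Chaika, Cheung and Masur. The results are special cases of one theorem about arbitrary families of quadratic differentials, whose only hypothesis is a first order transversality condition. We show by example that the condition cannot be dropped.
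\end{abstract}

\maketitle

\section{Introduction}

Schmidt \cite{Sch} showed in 1966 that the badly approximable vectors in $\R^k$ are a winning set for the game that now carries his name. The theorem has since been sharpened in two ways. One is to make the game harder to win. McMullen \cite{McM} defined strong and absolute winning sets. Broderick, Fishman, Kleinbock, Reich and Weiss \cite{BFKRW} then introduced the intermediate class of \emph{hyperplane absolute winning} (HAW) sets and showed that it contains the set of badly approximable vectors. In dimension one, HAW and absolute winning are the same. The other way is to play on a submanifold. Beresnevich, Nesharim and Yang \cite{BNY} proved that the badly approximable points of a nondegenerate analytic curve are absolute winning, and Datta and Shao \cite{DS} recently obtained the HAW property on nondegenerate analytic manifolds.

Here we pursue both directions for the Teichm\"uller flow. Call a quadratic differential \emph{bounded} if its forward orbit stays in a compact subset of its stratum. A point of Thurston's sphere $\PMF$, in genus $g>1$, is \emph{Diophantine} if it is the vertical foliation of a Teichm\"uller ray that stays in a compact subset of moduli space. Kleinbock and Weiss \cite{KW} proved that the bounded differentials in a circle $\{e^{i\theta}q\}$ have full Hausdorff dimension, and Marchese, Trevi\~no and Weil \cite{MTW} gave quantitative versions. Chaika, Cheung and Masur \cite{CCM} showed that these differentials are absolute winning in the circle. They also showed that the Diophantine foliations are strong winning, which answered a question of McMullen. We improve the latter theorem as follows.

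\begin{thm}\label{thm:pmf}
The set of Diophantine foliations is HAW in every train track chart of $\PMF$.
\end{thm}

The games of \cite{BFKRW} form a scale, in which Alice deletes neighborhoods of affine subspaces of a given dimension. On that scale Theorem~\ref{thm:pmf} is best possible. Indeed the foliations disjoint from a fixed curve fill up pieces of hyperplanes, and Alice cannot force Bob off a hyperplane using subspaces of smaller dimension.

There are corresponding statements for quadratic differentials.

\begin{thm}\label{thm:stratum}
Let $M$ be a $C^1$ submanifold of a stratum which is everywhere tangent to the rotation flow $q\mapsto e^{i\theta}q$, or everywhere tangent to the unstable horocycle flow. Then the bounded differentials are HAW in $M$.
\end{thm}

This covers the stratum itself, its affine invariant submanifolds, their unit area loci, and their unstable leaves. It implies $\alpha$-strong winning in period coordinates for every $\alpha<1/2$. In \cite[Theorem~1.2]{CCM}, which treats the whole stratum, $\alpha$ is small and depends on the chart.

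\begin{thm}\label{thm:riemann}
On any closed Riemann surface of genus $g>1$, the bounded differentials are HAW in the sphere of holomorphic quadratic differentials.
\end{thm}

Next let $\pi$ be an irreducible permutation of $d\ge2$ symbols and let $\Lambda\subset\R^d$ be the open unit simplex. For $\lambda\in\Lambda$ let $T_\lambda$ be the interval exchange which moves the $i$th interval, of length $\lambda_i$, to position $\pi(i)$. It is \emph{bounded} if $\inf_{n\ge1}n|T_\lambda^n(p)-p'|>0$ whenever $p$ and $p'$ are among the $d-1$ points that separate the intervals. Put
\[
\langle\lambda,v\rangle_\pi=\sum_{i<j,\ \pi(i)>\pi(j)}(\lambda_jv_i-\lambda_iv_j).
\]
A submanifold $M\subset\Lambda$ is \emph{isotropic} if $\langle\lambda,v\rangle_\pi=0$ for all $\lambda\in M$ and $v\in T_\lambda M$. A \emph{rational hyperplane} is the kernel of a nonzero integral linear form.

\begin{thm}\label{thm:iet}
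The bounded interval exchanges are HAW in $\Lambda$. They are also HAW in every connected real analytic submanifold of $\Lambda$ that is not isotropic and is not contained in a rational hyperplane.
\end{thm}

If $\langle\cdot,\cdot\rangle_\pi$ has rank $2g$, then no submanifold of dimension at least $d-g$ is isotropic. Here are two sample consequences, in which length vectors are taken up to scale.

\begin{cor}\label{cor:examples}
\emph{(a)} For each irreducible $\pi$, the bounded length vectors with all entries in the middle thirds Cantor set have Hausdorff dimension $d\log2/\log3$.

\emph{(b)} There is an absolute winning set of $s>0$ for which the lengths $(s,s^2,\dots,s^d)$ give a bounded exchange for every $d\geq 2$ and every irreducible $\pi$.
\end{cor}

All of these results come from one theorem about families. Let $\cQ$ be a stratum of quadratic or Abelian differentials. We allow marked points and simple poles, and we do not normalize area. Let $M$ be a $C^1$ manifold and $f:M\to\cQ$ a continuous map. Locally we write $f(s)$ in period coordinates as $x_s+iy_s$, where $x_s$ and $y_s$ are real cohomology classes, and we denote the intersection form by $\langle\cdot,\cdot\rangle$ (see Section~\ref{S:qd}).

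\begin{definition}\label{def:transverse}
A point $s\in M$ is \emph{transverse} if $f$ is differentiable at $s$ and
\begin{itemize}
\item[(T1)] $\langle x_s,D_sx(w)\rangle\ne0$ for some $w\in T_sM$;
\item[(T2)] for each vertical saddle connection $\gamma$ of $f(s)$, the function $s'\mapsto x_{s'}(\gamma)$ has nonzero derivative at $s$.
\end{itemize}
\end{definition}

\begin{thm}\label{main}
For any continuous $f:M\to\cQ$, the set
\[
\{s\in M: f(s)\text{ is bounded, or $s$ is not transverse}\}
\]
is HAW. In particular, if all points are transverse then $f(s)$ is bounded for a HAW set of $s$.
\end{thm}

The case $f(\theta)=e^{i\theta}q$ is the main theorem of \cite{CCM}, and our proof does not use it. The closest earlier work on other curves is that of Minsky and Weiss \cite[\S6]{MW}; see also \cite{Ru}. They assume that the tangent vector pairs positively with \emph{every} invariant measure and every saddle connection of the vertical flow. Under this assumption they prove that bounded interval exchanges have full dimension along lines, and that almost every point of a curve is uniquely ergodic. Condition (T1) involves Lebesgue measure only, so it can be checked from the periods with no knowledge of the dynamics.

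For analytic families we obtain an exact criterion.

\begin{cor}\label{cor:analytic}
Suppose $M$ is connected, $M$ and $f$ are real analytic, and \emph{(T1)} holds at one point. Then $\{s:f(s)\text{ is bounded}\}$ is HAW if and only if the parameters with no vertical saddle connection are dense.
\end{cor}

Condition (T2) is clearly needed, since a vertical saddle connection may persist throughout a family. Our last theorem shows that (T1) is needed too. Below, generic is meant in the sense of Baire category.

\begin{thm}\label{thm:sharp}
Let $d\ge3$ and let $\pi$ be irreducible.
\begin{itemize}
\item[(a)] A generic isotropic line in $\Lambda$ lies in no rational hyperplane and contains no bounded interval exchange.
\item[(b)] A generic isotropic $C^1$ arc in $\Lambda$ has no subarc in a rational hyperplane and contains no bounded interval exchange.
\end{itemize}
\end{thm}

The lines in (a) satisfy (T2) at every point. One case of the analogue of \cite{BNY,DS} is not decided here, namely that of isotropic analytic submanifolds which lie in no hyperplane at all.

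Sections~\ref{S:games} and~\ref{S:flat} prepare for the proof of Theorem~\ref{main}, which is given in Section~\ref{S:main}. The remaining statements are proved in Section~\ref{S:families}.

\section{Hyperplane absolute winning sets}\label{S:games}

\subsection{The hyperplane game}\label{S:def}
Fix $0<\beta<1/3$. Bob begins with a closed ball $B_1\subset\R^k$. When he has played a ball $B_i$ of radius $\rho$, Alice deletes a neighborhood of radius at most $\beta\rho$ of an affine hyperplane. Bob must then play a closed ball $B_{i+1}$ of radius at least $\beta\rho$ in what is left of $B_i$. A set $G$ is HAW if for every $\beta$ Alice can force $\bigcap B_i$ to meet $G$. It is convenient to call $E\subset\R^k$ \emph{avoidable} if its complement is HAW.

We use the following results of \cite{BFKRW} (Proposition~2.3, Theorem~2.4 and \S\S4--5 there).
\begin{itemize}
\item Subsets and countable unions of avoidable sets are avoidable.
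\item A $C^1$ diffeomorphism between open subsets of $\R^k$ takes avoidable sets to avoidable sets.
\item Let $K$ be the support of an absolutely decaying Ahlfors regular measure, for instance a power of the middle thirds set. Then a HAW set has full dimension in each nonempty open subset of $K$.
\end{itemize}
By the first two, avoidable and HAW subsets of a $C^1$ manifold are well defined by means of charts, and both notions are local.

A HAW set is $\alpha$-strong winning in the sense of \cite{McM} for all $\alpha<1/2$. Indeed, if $\beta<1-2\alpha$ then what Alice leaves of $B_i$ contains a ball of radius $\alpha\rho$, and she can play that ball in the strong game.

\subsection{Blocking several hyperplanes at each scale}
The next lemma is all we need about strategies. The idea of blocking a fixed proportion of a list of hyperplanes in one move is due to Broderick, Fishman and Simmons \cite{BFS}.

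\begin{lemma}\label{lem:block}
Let $E\subset\R^k$ and $N\ge1$. Suppose that for every $\eps>0$ there are sets $Z_1,Z_2,\ldots\subset\R^k$ such that
\begin{enumerate}
\item each point of $E$ lies in infinitely many $Z_n$;
\item for each $n$ and each closed ball $B$ of radius $e^{-2n}$, the set $B\cap Z_n$ lies within distance $\eps e^{-2n}$ of a union of $N$ hyperplanes.
\end{enumerate}
Then $E$ is avoidable.
\end{lemma}

\begin{proof}
Fix $\beta$. Suppose Bob has played a ball $B$ of radius $\rho$. Say that Alice's move \emph{blocks} a hyperplane if Bob's next ball must be at distance at least $\beta\rho/2$ from it. We claim there is $p=p(\beta,k)>0$ such that she can block a proportion at least $p$ of any finite list of hyperplanes. Rescale so that $B$ is the unit ball. Hyperplanes at distance at least $\beta/2$ from $B$ are blocked by any move. For the other hyperplanes $H$, the functions $\operatorname{dist}(\cdot,H)$ form a precompact family in $C(B)$. So there are $H_1,\dots,H_L$ such that each of these functions is within $\beta/2$ of some $\operatorname{dist}(\cdot,H_l)$, and then deleting the $\beta$-neighborhood of $H_l$ blocks $H$. The claim follows with $p=1/(L+1)$.

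Choose $m$ so that
\[
(1-p)^mN\bigl(1+m\log(1/\beta)\bigr)<1,
\]
and take the sets $Z_n$ for $\eps=\beta^{2m}/2$. Divide the game into rounds $0,1,2,\dots$ of $m$ moves each. Let $\rho_i$ be Bob's radius at the start of round $i$, so that $\rho_i\ge\beta^m\rho_{i-1}$. In round $i\ge1$ Alice deals with those $n$ for which
\[
\rho_i\le e^{-2n}<\rho_{i-1}.
\]
There are at most $1+m\log(1/\beta)$ of them. For each one, Bob's ball lies in a ball of radius $e^{-2n}$, and (2) gives $N$ hyperplanes. By the choice of $m$ she can block all of these during the round. Afterwards Bob's ball is at distance at least $\beta^m\rho_i/2\ge\eps\rho_{i-1}>\eps e^{-2n}$ from each of them, so it misses $Z_n$.

If the radii tend to zero then every large $n$ is dealt with, and by (1) the limit point is not in $E$. Since Bob may start anywhere and shrink his balls, this also shows that the complement of $E$ is dense. Hence Alice wins as well when $\bigcap B_i$ is a ball of positive radius.
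\end{proof}

\begin{cor}\label{cor:zeros}
Let $h$ be a real function on an open set $U\subset\R^k$. The set of zeros of $h$ at which $h$ has a nonzero derivative is avoidable. If $U$ is connected and $h$ is analytic and not identically zero, then its whole zero set is avoidable.
\end{cor}

\begin{proof}
Let $Z_n$ consist of the zeros $s$ with $D_sh\ne0$ such that
\[
|h(s')-D_sh(s'-s)|\le\tfrac\eps2\|D_sh\|\,|s'-s|
\]
for all $s'\in U$ with $|s'-s|\le2e^{-2n}$. Lemma~\ref{lem:block} applies with $N=1$, using the hyperplane $s+\ker D_sh$ for any one $s\in B\cap Z_n$. In the analytic case, each zero of $h$ is a zero with nonzero derivative of $h$ or of one of its countably many iterated partial derivatives.
\end{proof}

\subsection{Case of the torus}
For $\eps<1$, let $Z_n\subset\R$ be the $\eps e^{-2n}$-neighborhood of the fractions, reduced or not, with denominator in $[e^n,e^{n+1})$. Distinct fractions of this kind are at least $e^{-2n-2}$ apart. So Lemma~\ref{lem:block} applies, and it recovers McMullen's theorem that the badly approximable numbers are absolute winning.

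\subsection{Sketch of the proof of Theorem~\ref{main}}
In higher genus the fractions are replaced by saddle connections of length about $e^n$ that are nearly vertical. Two things go wrong. There is no bound on how many of them occur in a ball of radius $e^{-2n}$. Moreover, in a general family the horizontal holonomy of a saddle connection may hardly depend on the parameter, in which case Alice cannot block it.

Our strategy ignores most saddle connections. Alice blocks $\gamma$ only if, after flowing for time $n$, it is a side of a triangle of definite size and shape, and if in addition $x(\gamma)$ has derivative of order $e^n$. A constant $\kappa$ quantifies both requirements. For fixed $\kappa$ only boundedly many homology classes arise in each ball (Lemma~\ref{lem:count}), so Lemma~\ref{lem:block} applies. The countable intersection property then lets her handle all $\kappa$ at once.

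The main point is that this is enough (Proposition~\ref{prop:key}). On an unbounded orbit we choose subsurfaces with very short boundary and with the least possible complexity, and we flow back until the boundary has a fixed small length. Minimality implies that no saddle connection inside the subsurface is short at that time, which produces the triangle. It also implies that ergodic averages are nearly constant on the subsurface. Together with (T1), this gives the lower bound on the derivative.

The use of extremal subsurfaces bounded by short saddle connections goes back to Kerckhoff, Masur and Smillie \cite{KMS}, and appears in \cite{EM,CCM}. Our comparison of ergodic averages is adapted from the proof of Masur's criterion \cite{Ma92}.

\section{Quadratic differentials, domains, and geodesic flow}\label{S:flat}

\subsection{Quadratic differentials}\label{S:qd}
See \cite{MT} for background. If a quadratic differential is not a square, we pass to the double cover on which it becomes one, and mark the preimages of all zeros, poles and marked points. This operation is linear in period coordinates, and saddle connections lift to saddle connections with the same holonomy up to sign. So it suffices to consider translation surfaces $X=(S,\Sigma,\omega)$, where $\Sigma$ is a nonempty finite set containing the zeros of $\omega$. The period coordinates are
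\[
z=[\omega]=x+iy\in H^1(S,\Sigma;\C),
\]
and $\langle\nu,\nu'\rangle=\int_S\nu\wedge\nu'$. Definition~\ref{def:transverse} refers to these classes and does not depend on the sign of $\omega$. Maps to a stratum are understood in the orbifold sense, so they lift locally to period coordinates.

We write $\mu$ for area, so $\mu(X)=\langle x,y\rangle$. The Teichm\"uller flow is given by $g_t=\operatorname{diag}(e^t,e^{-t})$. We regard $g_tX$ as a new metric on the same surface, with the same area measure and the same saddle connections. Measurements \emph{at time $t$} refer to this metric. Thus a saddle connection $\gamma$ has holonomy $(e^tx(\gamma),e^{-t}y(\gamma))$ at time $t$, and we denote the Euclidean length of this vector by $|\gamma|_t$. The surface $X$ is bounded if and only if $\inf_{t\ge0}\inf_\gamma|\gamma|_t>0$.

A \emph{triangle} is an open Euclidean triangle embedded in $X\setminus\Sigma$ whose sides are saddle connections. Saddle connections are called disjoint if their interiors are. Every disjoint collection extends to a triangulation of $X$, and all triangulations have the same numbers of edges and triangles. Only finitely many saddle connections have length below a given bound.

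\begin{definition}
Let $0<\kappa\le1$. A triangle is \emph{$\kappa$-fat} if its inradius is at least $\kappa$ and its diameter is at most $1/\kappa$.
\end{definition}

The surface $X$ is fixed for the rest of this section.

\subsection{Domains}
A \emph{domain} is a component $Y$ of the complement in $X\setminus\Sigma$ of a disjoint collection of saddle connections, possibly empty. The members of the collection that lie in $\overline Y$ are the \emph{boundary edges} of $Y$. A saddle connection is \emph{interior} if, apart from its endpoints, it lies in $Y$. Extending the collection to a triangulation of $X$ gives a triangulation of $Y$. Any two of its triangles are joined by a chain of triangles meeting along interior edges.

The \emph{level} of $Y$ is the largest size of a disjoint collection of interior saddle connections. It takes finitely many values. Cutting $Y$ along an interior saddle connection $\sigma$ leaves one or two domains. Each has smaller level than $Y$ and has $\sigma$ as a boundary edge.

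\begin{definition}
An \emph{$(r,R)$-triangulation} of $Y$ is one in which every interior edge has length at least $r$, and every triangle has circumradius at most $R$ and at most one side that is a boundary edge.
\end{definition}

We will use repeatedly the fact that the product of the sides of a triangle is four times the product of its area and its circumradius.

\begin{lemma}\label{lem:shape}
For each $r>0$ there is $R_0$, depending only on $r$ and $X$, with the following property. Let $Y$ be a domain with $\mu(Y)>r^2$. Suppose that at time $t$
\begin{enumerate}
\item every interior saddle connection has length at least $r$;
\item every boundary edge has length at most $r/3$, and some boundary edge has length at least $r/4$.
\end{enumerate}
Then $Y$ has an $(r,R_0)$-triangulation at time $t$.
\end{lemma}

\begin{proof}
All measurements are made at time $t$. If a triangle in $Y$ had two boundary sides, its third side would have length less than $r$ and would be a boundary edge too. Then $Y$ would be this triangle, contrary to $\mu(Y)>r^2$. So each triangle has at most one boundary side, and such a side is strictly the shortest.

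We use a Delaunay triangulation of $Y$ (compare \cite{MS}). Only finitely many triangulations have all angles above a given positive number, since area is bounded. So there is one whose list of angles, in increasing order, is lexicographically largest. In it, the two angles opposite any interior edge have sum at most $\pi$. Otherwise the two triangles would form a strictly convex quadrilateral, and changing the diagonal would increase the least of their six angles.

Let $R$ be the largest circumradius in this triangulation. We first find an edge of length at least $R$. Among the sides of triangles of circumradius $R$ let $\sigma$ be a longest one, and let $\alpha$ be the angle opposite it in such a triangle. The edge $\sigma$ is interior. If $\alpha>\pi/2$, the opposite angle $\alpha'$ on the other side of $\sigma$ is at most $\pi-\alpha$. The triangle on that side then has circumradius $|\sigma|_t/(2\sin\alpha')\ge R$, and we use it instead. So we may assume $\alpha\le\pi/2$. As $\sigma$ is a longest side of its triangle, $\alpha\ge\pi/3$. Hence $|\sigma|_t=2R\sin\alpha\ge R$.

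Let $m$ be the number of triangles in a triangulation of $X$, and suppose that
\[
R>R_0:=\max\bigl(2^mr,\ 4^{m+2}\mu(X)/r\bigr).
\]
Consider a triangle with sides $l_1\ge l_2\ge l_3$, where $l_1\ge2^{-i}R$ for some $0\le i<m$. Then
\[
l_2\ge2^{-i-1}R>r,\qquad l_3\le\frac{4R\mu(X)}{l_1l_2}\le\frac{4^{m+1}\mu(X)}R<\frac r4 .
\]
The shortest side is therefore a boundary edge, and each neighbor across an interior edge has a side of length at least $2^{-i-1}R$. Every triangle of $Y$ can be reached from one containing $\sigma$ in at most $m-1$ such steps. It follows that no edge has length in $[r/4,r]$, which contradicts (2).
\end{proof}

\subsection{Ergodic averages}\label{S:ergodic}
Fix $\nu\in H^1(S,\Sigma;\R)$. Choose a triangulation of $X$ and represent $\nu$ by the form
\[
\nu=b_0\,dx+b\,dy
\]
which is constant on each triangle and has the prescribed integrals over the edges. The functions $b_0$ and $b$ are bounded, and locally the form is the differential of a continuous piecewise affine function. Let $\phi_u$ be the vertical flow on $X$. By the mean ergodic theorem there is a bounded function $b^*$ with
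\begin{equation}\label{eq:ergodic}
\frac1L\int_0^Lb\circ\phi_u\,du\longrightarrow b^*\quad\text{in }L^1(\mu)\text{ as }L\to\infty,
\end{equation}
and
\begin{equation}\label{eq:mean}
\int b^*\,d\mu=\int b\,d\mu=\langle x,\nu\rangle .
\end{equation}
We do not assume that the flow is ergodic.

\begin{lemma}\label{lem:local}
Let $P$ be a bounded convex open subset of the $(\xi,\eta)$-plane, let $(\xi_0,\eta_0)\in P$, and let $t_j\to\infty$. Let $\iota_j:P\to g_{t_j}X\setminus\Sigma$ be injective maps which are translations in flat charts. Let $F_j$ be the primitive of $e^{-t_j}\iota_j^*\nu$ that vanishes at $(\xi_0,\eta_0)$. Then along a subsequence there is a constant $c$ such that $F_j\to c(\eta-\eta_0)$ uniformly and $b^*\circ\iota_j\to c$ in $L^1(P)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dF}
dF_j=e^{-2t_j}(b_0\circ\iota_j)\,d\xi+(b\circ\iota_j)\,d\eta .
\end{equation}
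So the $F_j$ are uniformly Lipschitz, and a subsequence converges uniformly to a function $F$ of $\eta$ alone. For $h>0$ let $P_h=P\cap(P-(0,h))$. At almost every point of $P_h$, the quotient $(F_j(\xi,\eta+h)-F_j(\xi,\eta))/h$ is the average in \eqref{eq:ergodic} with $L=he^{t_j}$, evaluated at $\iota_j(\xi,\eta)$. Since $\iota_j$ is injective and preserves area,
\[
b^*\circ\iota_j\longrightarrow\frac{F(\eta+h)-F(\eta)}h\quad\text{in }L^1(P_h).
\]
The left side does not involve $h$. So the continuous functions on the right, for different $h$, agree wherever both are defined. Thus $F$ is affine on each vertical chord of $P$, and hence $F=c(\eta-\eta_0)$ for some $c$. The second assertion follows because $b^*$ is bounded and the sets $P_h$ exhaust $P$.
\end{proof}

The next lemma spreads the constant $c$ over a whole domain.

\begin{lemma}\label{lem:spread}
Let $t_j\to\infty$, and let $Y_j$ be domains with $(r,R)$-triangulations $\cT_j$ at time $t_j$. Along a subsequence there is a constant $c$ such that
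\begin{enumerate}
\item $\int_{Y_j}|b^*-c|\,d\mu\to0$;
\item $e^{-t_j}\bigl(\nu(\sigma_j)-c\,y(\sigma_j)\bigr)\to0$ whenever $\sigma_j$ is a side of a triangle of $\cT_j$ and the areas of these triangles are bounded away from zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which the $\cT_j$ have the same combinatorics and the holonomy at time $t_j$ of every edge converges. Call a triangle \emph{large} if none of its sides tends to zero. By the bound on circumradii, its limit is nondegenerate. Call the other triangles \emph{thin}. A thin triangle has one boundary side, which tends to zero, and two interior sides, which tend to the same segment of length at least $r$. Its area tends to zero. We may assume that there is a large triangle.

Let $\Delta$ be large. Apply Lemma~\ref{lem:local} to an exhaustion of its limit by relatively compact convex open sets, and take a diagonal subsequence. The constants agree, since the sets are nested; call their common value $c_\Delta$. As $b^*$ is bounded and \eqref{eq:dF} gives a uniform Lipschitz bound up to the boundary, we get
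\[
\int_{\Delta}|b^*-c_\Delta|\,d\mu\to0,\qquad e^{-t_j}\bigl(\nu(\sigma)-c_\Delta y(\sigma)\bigr)\to0
\]
for each side $\sigma$ of $\Delta$. Here the dependence of $\Delta$ and $\sigma$ on $j$ is suppressed. Do this for every large triangle. It remains to prove that the constants $c_\Delta$ are equal.

Since $Y_j$ is connected, it is enough to consider large triangles $\Delta$ and $\Delta'$ joined, across interior edges, by a possibly empty chain of distinct thin triangles. Unfold the chain into the plane at time $t_j$. The edges crossed all converge to one segment, and the limits of $\Delta$ and $\Delta'$ lie on opposite sides of it. For large $j$, the unfolded triangles tile a small fixed disc $P$ about the midpoint of that segment. The triangles are distinct, so $P$ embeds in $g_{t_j}X$. Apply Lemma~\ref{lem:local} to $P$. The resulting constant equals $c_\Delta$ on one half of $P$ and $c_{\Delta'}$ on the other, so $c_\Delta=c_{\Delta'}$.
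\end{proof}

\subsection{A condition for boundedness}

\begin{prop}\label{prop:key}
Suppose $X$ is unbounded and has no vertical saddle connection, and let $\nu\in H^1(S,\Sigma;\R)$ satisfy $\langle x,\nu\rangle\ne0$. Then there are $\kappa>0$, integers $n_j\to\infty$ and saddle connections $\gamma_j$ such that $\gamma_j$ is a side of a triangle that is $\kappa$-fat at time $n_j$, and
\[
e^{n_j}|x(\gamma_j)|\to0,\qquad|\nu(\gamma_j)|\ge\kappa e^{n_j}.
\]
\end{prop}

\begin{proof}
Changing the sign of $\nu$ if necessary, assume $\bar b:=\langle x,\nu\rangle/\mu(X)>0$. By \eqref{eq:mean} the set $A=\{b^*\ge\bar b\}$ has positive measure.

\emph{Step 1. Choice of domains.}
Call an integer $\ell$ \emph{pinched} if there is $a>0$ with the following property. For every $\eps>0$ there are $t\ge0$ and a domain $Y$ of level $\ell$ such that $\mu(Y\cap A)\ge a$, $Y$ has at least one boundary edge, and all its boundary edges are shorter than $\eps$ at time $t$.

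Since $X$ is unbounded, we can cut it along arbitrarily short saddle connections and keep a piece containing at least half of $A$. So some level is pinched. Let $\ell$ be the least one, with its constant $a$. By minimality there is $0<r<\sqrt a$ such that
\begin{itemize}
\item[$(*)$] if a domain $Y$ has level less than $\ell$, has a boundary edge, and satisfies $\mu(Y\cap A)\ge a/2$, then at each time $t\ge0$ one of its boundary edges has length at least $r$.
\end{itemize}
Choose $\eps_j\to0$, and corresponding domains $Y_j$ of level $\ell$ and times $u_j\ge0$.

\emph{Step 2. Flowing back.}
Let $\gamma_j$ be a boundary edge of $Y_j$ for which $|y(\gamma_j)|$ is largest, oriented so that $y(\gamma_j)\ge0$. We have $0<|x(\gamma_j)|<\eps_j$. So no saddle connection occurs infinitely often among the $\gamma_j$, and therefore $y(\gamma_j)\to\infty$. Define $t_j$ by
\[
e^{-t_j}y(\gamma_j)=r/4 .
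\]
Then $t_j\to\infty$, and $0\le t_j\le u_j$ for large $j$. At time $t_j$ every boundary edge of $Y_j$ has vertical component at most $r/4$ and horizontal component less than $\eps_j$. In particular $e^{t_j}|x(\gamma_j)|\to0$, and hypothesis (2) of Lemma~\ref{lem:shape} holds for large $j$.

Hypothesis (1) holds as well. Otherwise, cut $Y_j$ along an interior saddle connection that is shorter than $r$ at time $t_j$. One of the pieces meets $A$ in measure at least $a/2$, and it violates $(*)$. Hence $Y_j$ has an $(r,R_0)$-triangulation at time $t_j$. Let $\Delta_j$ be one of its triangles having $\gamma_j$ as a side. At time $t_j$ the diameter of $\Delta_j$ is at most $2R_0$, and its area is at least $r^3/(16R_0)$. So it is fat with a constant independent of $j$.

\emph{Step 3. The size of $\nu(\gamma_j)$.}
Pass to the subsequence given by Lemma~\ref{lem:spread}. Since $\mu(Y_j\cap A)\ge a$, part (1) of that lemma forces $c\ge\bar b$. Part (2) then gives
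\[
e^{-t_j}\nu(\gamma_j)\longrightarrow cr/4>0 .
\]
Finally put $n_j=\lfloor t_j\rfloor$. Passing from time $t_j$ to time $n_j$ changes lengths by a factor of at most $e$. So the conclusions hold for a small $\kappa$, once finitely many $j$ are discarded.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S:main}

\subsection{Fat triangles on nearby surfaces}
Take a translation surface with a triangulation $\cT$. Let $V\subset H^1(S,\Sigma;\C)$ be a closed ball about its period, small enough that no triangle of $\cT$ degenerates on $V$. Each $z\in V$ determines a surface $X_z$, obtained by gluing the deformed triangles. We identify these surfaces with one another by the maps that are affine on each triangle of $\cT$.

Fix a norm on cohomology. By compactness there is a constant $C$ such that, in flat charts, the derivative of the identification $X_{z'}\to X_z$ is within $C\|z-z'\|$ of the identity. Conjugating by $g_n$, we see that the derivative $J$ of the identification $g_nX_{z'}\to g_nX_z$ satisfies
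\begin{equation}\label{eq:distortion}
\|J-I\|\le Ce^{2n}\|z-z'\|\qquad(n\ge0).
\end{equation}
By representing classes by piecewise constant forms and enlarging $C$, we also have
\begin{equation}\label{eq:norm}
|\nu(\gamma)|\le C\|\nu\|\,|\gamma|_0
\end{equation}
for every class $\nu$ and every saddle connection $\gamma$ of every $X_z$, $z\in V$.

\begin{lemma}\label{lem:count}
For each $0<\kappa\le1$ there is $N_0$ with the following property. Let $n\ge0$, and let $W\subset V$ have diameter at most $\kappa^2e^{-2n}/(8C)$. Then the oriented sides of all the $\kappa$-fat triangles on all the surfaces $g_nX_z$, $z\in W$, represent at most $N_0$ classes in $H_1(S,\Sigma;\Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:distortion}, the identifications among these surfaces satisfy $\|J-I\|\le\kappa^2/8$. In particular they induce $2$-bi-Lipschitz identifications of the tangent cones at the points of $\Sigma$. Fix one of the surfaces. In its tangent cones, cover the vectors of length at most $2/\kappa$ by $N_1$ sets of diameter at most $\kappa/8$. The number $N_1$ depends only on $\kappa$ and the cone angles.

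Let $\gamma$ be an oriented side of a $\kappa$-fat triangle $\Delta$ on $g_nX_z$. Let $\alpha_1$ and $\alpha_2$ be the segments in $\Delta$ from the initial and terminal vertices of $\gamma$ to the incenter, parametrized by $[0,1]$ at constant speed. Label $\gamma$ by a pair of covering sets containing the initial velocities of $\alpha_1$ and $\alpha_2$. We will show that the label determines the homology class, so that $N_0=N_1^2$ works.

Suppose that $z',\Delta',\gamma',\alpha_1',\alpha_2'$ give the same label, and regard the $\alpha_i'$ as piecewise linear paths on $g_nX_z$. The initial velocities of $\alpha_i$ and $\alpha_i'$ are within $\kappa/4$ of each other in the tangent cone. The corner of $\Delta$ contains the open disc of radius $\kappa$ about the first of these. So $\alpha_i'$ sets out into the same corner of $\Delta$ as $\alpha_i$.

On $g_nX_{z'}$ the path $\alpha_i'$ has constant velocity, of length at most $1/\kappa$. So on $g_nX_z$ its velocity varies by at most $2(\kappa^2/8)/\kappa=\kappa/4$, and it stays within $\kappa/2$ of the velocity of $\alpha_i$. In the Euclidean coordinates of $\Delta$ we therefore have
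\[
|\alpha_i'(u)-\alpha_i(u)|\le\kappa u/2
\]
for as long as $\alpha_i'$ remains in $\Delta$. But by convexity $\Delta$ contains the open disc of radius $\kappa u$ about $\alpha_i(u)$. Hence $\alpha_i'$ never leaves $\Delta$.

Thus $\alpha_1'$ followed by the reverse of $\alpha_2'$ is a path inside $\Delta$ from the initial to the terminal vertex of $\gamma$, and so it is homologous to $\gamma$. By construction it is also homologous to $\gamma'$.
\end{proof}

\subsection{The strategy}

\begin{proof}[Proof of Theorem~\ref{main}]
We must show that the transverse points $s$ with $f(s)$ unbounded form an avoidable set. The question is local. So we may take $M$ to be an open set $U\subset\R^k$, and $f$ to be given by a map $s\mapsto z_s=x_s+iy_s\in V$. Write $X_s$ for $X_{z_s}$. For a homology class $\gamma$, write $h_\gamma(s)=x_s(\gamma)$.

Suppose $z$ is differentiable at $s$. Call a saddle connection $\gamma$ of $X_s$ a \emph{$(\kappa,\delta,n)$-witness} if it is a side of a triangle that is $\kappa$-fat at time $n$, and
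\[
|h_\gamma(s)|\le\delta e^{-n},\qquad\|D_sh_\gamma\|\ge\kappa e^n .
\]
Let $E_\kappa$ be the set of $s$ such that $z$ is differentiable at $s$, $\|D_sz\|\le1/\kappa$, and for every $\delta>0$ there are $(\kappa,\delta,n)$-witnesses on $X_s$ for infinitely many $n$.

\emph{Step 1. It suffices to show that each $E_\kappa$ is avoidable.}
Let $s$ be transverse, with $X_s$ unbounded. If $X_s$ has a vertical saddle connection $\gamma$, then by (T2) the point $s$ is a zero of $h_\gamma$ with nonzero derivative. Such points form an avoidable set by Corollary~\ref{cor:zeros}, since there are countably many classes $\gamma$. Otherwise, take $w$ as in (T1), of unit length, and apply Proposition~\ref{prop:key} with $\nu=D_sx(w)$. Since $\nu(\gamma)=D_sh_\gamma(w)$, we get $s\in E_{1/m}$ for some positive integer $m$.

\emph{Step 2. The sets $Z_n$.}
Fix $\kappa$ and let $0<\delta\le1$. Let $Z_n$ be the set of $s\in E_\kappa$ such that $X_s$ has a $(\kappa,\delta,n)$-witness and
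\begin{equation}\label{eq:taylor}
\|z_{s'}-z_s-D_sz(s'-s)\|\le\delta|s'-s|
\end{equation}
for all $s'\in U$ with $|s'-s|\le2e^{-2n}$. For fixed $s\in E_\kappa$ the last condition holds for all large $n$. So each point of $E_\kappa$ lies in infinitely many $Z_n$.

\emph{Step 3. Counting witnesses.}
Let $B$ be a closed ball of radius $e^{-2n}$. By \eqref{eq:taylor}, the image of $B\cap Z_n$ in $V$ has diameter at most $4e^{-2n}/\kappa$. It can therefore be divided into a bounded number of sets to which Lemma~\ref{lem:count} applies. So the $(\kappa,\delta,n)$-witnesses at points of $B\cap Z_n$ lie in at most $N$ homology classes, where $N$ does not depend on $\delta$, $n$ or $B$.

\emph{Step 4. Each class gives one hyperplane.}
Fix one of these classes $\gamma$, and a point $s\in B\cap Z_n$ where it is represented by a witness. On $X_s$ we have $|\gamma|_0\le e^n|\gamma|_n\le e^n/\kappa$. If $s'\in B\cap Z_n$ also has a witness in this class, then \eqref{eq:norm} and \eqref{eq:taylor} give
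\[
|D_sh_\gamma(s'-s)|\le|h_\gamma(s)|+|h_\gamma(s')|+C\cdot2\delta e^{-2n}\cdot\frac{e^n}\kappa\le\Bigl(2+\frac{2C}\kappa\Bigr)\delta e^{-n}.
\]
Since $\|D_sh_\gamma\|\ge\kappa e^n$, the distance from $s'$ to the hyperplane $s+\ker D_sh_\gamma$ is at most
\[
\frac{2\kappa+2C}{\kappa^2}\,\delta e^{-2n}.
\]
As $\delta$ is arbitrary, Lemma~\ref{lem:block} shows that $E_\kappa$ is avoidable.
\end{proof}

\section{Playing the game in particular families}\label{S:families}

\subsection{Proof of Corollary~\ref{cor:analytic}}
HAW sets are dense, and a bounded surface has no vertical saddle connection. This gives one implication.

For the other, we show that the points which are not transverse form an avoidable set, and apply Theorem~\ref{main}. The expression in (T1) is an analytic $1$-form on $M$ that does not vanish identically. Its zero set is avoidable by Corollary~\ref{cor:zeros}. Now work in a connected chart, and suppose $f(s)$ has a vertical saddle connection $\gamma$. It remains a saddle connection at nearby parameters. By the density hypothesis it cannot remain vertical at all of them, so $h_\gamma$ is not identically zero. Thus $s$ lies in the zero set of one of countably many nonzero analytic functions, and Corollary~\ref{cor:zeros} applies again.\qed

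\subsection{Proofs of Theorem~\ref{thm:stratum} and Theorem~\ref{thm:riemann}}

\begin{lemma}\label{lem:y}
If $f$ is differentiable at $s$ and $y_s\in D_sx(T_sM)+\R x_s$, then $s$ is transverse.
\end{lemma}

\begin{proof}
Choose $w$ with $D_sx(w)=y_s+cx_s$. Then $\langle x_s,D_sx(w)\rangle$ is the area, which is not zero. If $\gamma$ is a vertical saddle connection, then $D_sh_\gamma(w)=y_s(\gamma)\ne0$.
\end{proof}

The derivative of $x$ along the rotation flow is a nonzero multiple of $y$. The same holds along the horocycle flow $x+iy\mapsto(x+uy)+iy$. So Theorem~\ref{thm:stratum} follows from Lemma~\ref{lem:y} and Theorem~\ref{main}.

Boundedness is unchanged by scaling. So in Theorem~\ref{thm:riemann} we identify the sphere, radially, with the unit sphere of a Hermitian norm. The differentials with a multiple zero lie in a proper algebraic subset, which is avoidable by Corollary~\ref{cor:zeros}. The rest of the sphere is rotation invariant and maps smoothly to the principal stratum. Lemma~\ref{lem:y} and Theorem~\ref{main} apply to it.\qed

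\subsection{Proof of Theorem~\ref{thm:pmf}}
A train track chart is the set $M$ of positive weights of total mass one on a complete train track. It is open in an affine hyperplane, not through the origin, of a vector space $W$ of dimension $6g-6$ defined over $\Q$. We use the standard piecewise linear structure on measured foliations \cite{PH}. Changes of train track coordinates are piecewise linear over $\Q$, and the weights of a foliation are rational linear combinations of its intersection numbers with closed curves.

The union of the rational hyperplanes of $W$ meets $M$ in an avoidable set. So it is enough to prove the theorem near a point $F\in M$ that lies in none of them. Let $q$ be a holomorphic quadratic differential with vertical foliation $F$ \cite{HM}, and let $x+iy$ be its period. The intersection numbers of $F$ are sums of terms $|x(\gamma)|$. So the periods of $x$ span a $\Q$-vector space of dimension at least $6g-6$. The principal stratum has complex dimension $6g-6$ and all other strata are smaller. Hence $q$ lies in the principal stratum, and the real parts of its period coordinates are rationally independent. In particular $q$ has no vertical saddle connection.

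Triangulate $q$. The horizontal lengths of the edges are the weights of $F$ on the dual train track. Near $q$ they are linear in $x$, and they are train track coordinates for the vertical foliation. The change to our given chart is linear near $F$, because $F$ lies in no rational hyperplane. So there is a linear isomorphism $L$ from $W$ to the space of real parts of period coordinates such that, for $s\in M$ near $F$, the differential
\[
f(s)=L(s)+iy
\]
has vertical foliation $s$. Since $T_sM+\R s=W$, every such $s$ is transverse by Lemma~\ref{lem:y}. If $f(s)$ is bounded then $s$ is Diophantine, so Theorem~\ref{main} finishes the proof.\qed

\subsection{Proofs of Theorem~\ref{thm:iet} and Corollary~\ref{cor:examples}}\label{S:iet}
We use Masur's suspension \cite{Ma82}. Put $\tau_i=\pi(i)-i$. Lay the vectors $(\lambda_i,\tau_i)$ end to end, once in their natural order and once in the order given by $\pi$. By irreducibility the two broken lines bound a polygon. Gluing corresponding sides and marking the vertices gives a translation surface $X_\lambda$, whose vertical flow has $T_\lambda$ as a first return map. The sides form a basis of $H_1(S,\Sigma;\Z)$. In the dual basis $x=\lambda$, $y=\tau$, and the intersection form is $\langle\cdot,\cdot\rangle_\pi$ (see \cite[\S2.3]{DyS}). By a result of Boshernitzan \cite{Bo}, stated in this form in \cite[\S5.5]{CCM}, $T_\lambda$ is bounded if and only if $X_\lambda$ is.

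Since $\sum\tau_i=0$, the vector $\tau$ is tangent to $\Lambda$. So the first statement of Theorem~\ref{thm:iet} follows from Lemma~\ref{lem:y} and Theorem~\ref{main}. The same argument works on the cone $\R_+^d$. For the second statement, note that if $X_\lambda$ has a vertical saddle connection then $\lambda$ lies in a rational hyperplane. Each rational hyperplane meets $M$ in a closed nowhere dense set. By Baire's theorem, Corollary~\ref{cor:analytic} applies.

If $M$ is isotropic, then differentiating the defining condition shows that $\langle\cdot,\cdot\rangle_\pi$ vanishes on $\R\lambda\oplus T_\lambda M$. Such a subspace has dimension at most $d-g$. This justifies the remark after Theorem~\ref{thm:iet}.

Part (a) of Corollary~\ref{cor:examples} follows from the HAW property in $\R^d_+$ and the third fact quoted in Section~\ref{S:def}. For part (b), the curve $\lambda(s)=(s,\dots,s^d)$ lies in no hyperplane, and
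\[
\langle\lambda(s),\lambda'(s)\rangle_\pi=\sum_{i<j,\ \pi(i)>\pi(j)}(i-j)s^{i+j-1}<0 .
\]
Apply Corollary~\ref{cor:analytic} and intersect over the countably many pairs $(d,\pi)$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
The obstruction comes from rational isotropic planes. For interval exchanges, the next lemma also follows from a theorem of Dynnikov and Skripchenko \cite{DyS} on exchanges of rank two. We give a direct proof.

\begin{lemma}\label{lem:rational}
Let $X$ have period $x+iy$. Suppose that $x$ and $\nu$ span a two-dimensional rational subspace of $H^1(S,\Sigma;\R)$ and that $\langle x,\nu\rangle=0$. Then $X$ is unbounded.
\end{lemma}

\begin{proof}
If not, $g_{t_j}X$ converges in the stratum for some $t_j\to\infty$. A triangulation of the limit gives triangulations $\cT_j$ of $X$ whose triangles are uniformly fat at time $t_j$. Apply Lemma~\ref{lem:spread} with $Y_j=X\setminus\Sigma$. By \eqref{eq:mean} we have $c=0$. So along a subsequence $\nu(\sigma)=o(e^{t_j})$ for the edges $\sigma$ of $\cT_j$, while $x(\sigma)=O(e^{-t_j})$. Hence
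\[
\max_{\sigma,\sigma'\in\cT_j}|x(\sigma)\nu(\sigma')-x(\sigma')\nu(\sigma)|\longrightarrow0 .
\]
By rationality, the alternating form appearing here is a real multiple of an integral one. So the maximum is zero for large $j$. The edges generate $H_1(S,\Sigma;\Z)$, so $x$ and $\nu$ are linearly dependent. This is a contradiction.
\end{proof}

Keep the notation of Section~\ref{S:iet}. Let $K_m$ be the set of $\lambda\in\Lambda$ such that all $\lambda_i\ge1/m$ and no saddle connection of $X_\lambda$ is shorter than $1/m$ at any time $t\ge0$. The sets $K_m$ are compact, and their union is the set of bounded exchanges. Let $H=\{v\in\R^d:\sum v_i=0\}$. For $\lambda\in\Lambda$ and $u\in H$ put
\[
P_\lambda u=u-\frac{\langle\lambda,u\rangle_\pi}{\langle\lambda,\tau\rangle_\pi}\,\tau .
\]
The denominator is the area of $X_\lambda$. The map $P_\lambda$ projects $H$ onto the subspace $\{v\in H:\langle\lambda,v\rangle_\pi=0\}$, which has dimension $d-2\ge1$.

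\emph{Part (a).} The isotropic lines $\lambda+\R v$ are parametrized by the manifold of pairs $(\lambda,v)\in\Lambda\times(H\setminus\{0\})$ with $\langle\lambda,v\rangle_\pi=0$. Rational pairs are dense in it, because $P_\lambda u$ is rational when $\lambda$ and $u$ are. By Lemma~\ref{lem:rational}, the line of a rational pair misses every $K_m$. So the pairs whose line misses a given $K_m$ form a dense set, which is open by compactness of $K_m$. The pairs with $\lambda$ outside a given rational hyperplane also form an open dense set. Intersecting these countably many sets proves (a).

\emph{Part (b).} The isotropic $C^1$ immersions $\lambda:[0,1]\to\Lambda$ form a Baire space in the $C^1$ topology, and those which miss $K_m$ form an open subset. We show that this subset is dense. Consider the equation
\[
\lambda'(s)=P_{\lambda(s)}u(s),
\]
where $u:[0,1]\to H$ is given. Its solutions are isotropic, and an isotropic arc $\lambda_0$ solves it with $u=\lambda_0'$. By Gronwall's inequality, solutions depend continuously, in the uniform norm, on the initial point and on $u\in L^1$. If $u$ is constant, the solution through a point $p$ is the line $p+sv$ with $v=P_pu$, since $\langle p+sv,v\rangle_\pi=0$ and $u-v\in\R\tau$.

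Approximate $\lambda_0(0)$ by a rational point. Approximate $\lambda_0'$ uniformly by a step function with rational values and rational jump points. The resulting solution is a finite union of segments of rational isotropic lines, so it misses $K_m$. Now make $u$ continuous by interpolating linearly on very short intervals about the jumps. The new solution still misses $K_m$, and it is an isotropic $C^1$ arc that is $C^1$-close to $\lambda_0$. This proves density.

Finally, fix a rational $s_0\in[0,1]$ and a rational hyperplane. The arcs for which $\lambda(s_0)$ is outside that hyperplane form an open set. It is dense, since we may keep $u$ and perturb the value at $s_0$. Intersecting all these open dense sets proves (b).\qed

\end{document}
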